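\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\mfS}{\mathfrak{S}}
\title{Real zeros in every genus for the deformed monotone Hurwitz
polynomials of a full cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Coulter, Do and Moskovsky refined the monotone Hurwitz numbers to polynomials
that extend the Narayana polynomials to arbitrary genus and cycle type. They
conjectured that the zeros are real, and that they move monotonically to
explicit rational limits as the genus grows. Zuo and Luo have recently proved
reality in genus zero. We prove both conjectures for a full cycle, of every
length and in every genus, and show that the zeros in consecutive genera
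interlace on each side of $-1$. The same holds for a cycle together with one or
two fixed points. The proof uses Descartes' rule of signs to show that the
polynomials, ordered by genus, form a Sturm sequence.
\end{abstract}

\section{Introduction}
\subsection{Background and notation}
A {\em monotone factorization} of a permutation $\sigma\in\mfS_d$ is a sequence
of transpositions $(a_1\,b_1),\ldots,(a_r\,b_r)$ with product $\sigma$, where
$a_i<b_i$ and $b_1\leq\cdots\leq b_r$. Its {\em hive number} is the number of
distinct values among the $b_i$. It is {\em transitive} if the transpositions
generate a transitive subgroup of $\mfS_d$. If $\sigma$ has cycle type
$\mu=(\mu_1,\ldots,\mu_\ell)$, the {\em genus} $g$ of a transitive factorization
is defined by $r=2g-2+d+\ell$. We write
\[
W_{g,\mu}(t)=\sum t^{\,\mathrm{hive\ number}},
\]
summed over the transitive monotone factorizations of $\sigma$ of genus $g$.
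This depends on $\sigma$ only through $\mu$, whose parts we list in any order.

These polynomials were introduced by Coulter, Do and Moskovsky~\cite{cdm}, who
call $W_{g,\mu}(t)/(\mu_1\cdots\mu_\ell)$ a {\em deformed monotone Hurwitz
number}. At $t=1$ they give the monotone Hurwitz numbers, for which
see~\cite{ggn,mn}. For $d\geq2$, $W_{0,(d)}$ is a Narayana polynomial.

They also arise in integration over Grassmannians. Let $S$ be the orthogonal
projection onto a uniformly random $M$-dimensional subspace of $\mathbb{C}^N$,
where $N\geq d$, and let $\rho=M/N$. It is proved in~\cite{cdm} that
\begin{equation}\label{wg}
\mathbb{E}\,S_{12}S_{23}\cdots S_{d1}
=\sum_{g\geq0}(-N)^{-(2g+d-1)}\rho^d\,W_{g,(d)}(1-\rho^{-1}).
\end{equation}

\subsection{The conjectures of Coulter, Do and Moskovsky}
For a full cycle of length $4$ or $5$, the first three polynomials are
\begin{align*}
W_{0,(4)}&=t(1+3t+t^2), & W_{0,(5)}&=t(1+t)(1+5t+t^2),\\
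W_{1,(4)}&=5t(3+8t+3t^2), & W_{1,(5)}&=35t(1+t)(1+4t+t^2),\\
W_{2,(4)}&=7t(23+59t+23t^2), & W_{2,(5)}&=21t(1+t)(37+135t+37t^2).
\end{align*}
All their zeros are real. On the basis of extensive computation, the following
statements were proposed in~\cite[Conjectures 3.13 and 3.15]{cdm}.

\begin{conjecture}\label{creal}
For all $g$ and $\mu$, the polynomial $W_{g,\mu}$ has only real zeros.
\end{conjecture}

\begin{conjecture}\label{climit}
Let $\mu$ be a partition of $d\geq2$. As $g\to\infty$, the zeros of $W_{g,\mu}$
tend to the numbers $-j/(d-1-j)$, $0\leq j\leq d-2$. The zeros in $(-1,0)$
decrease to their limits, and the zeros less than $-1$ increase to theirs.
\end{conjecture}

A third conjecture~\cite[Conjecture 3.14]{cdm} predicts interlacing when one
part of $\mu$ is increased by $1$. Coulter and Do~\cite{cd} have proposed
extensions with a second parameter. In genus zero, the following result is due
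to Zuo and Luo~\cite[Theorem 1]{zl}.

\begin{theorem}\label{genus0}
For every partition $\mu$ of $d\geq2$, the polynomial $W_{0,\mu}$ has degree
$d-1$, and its zeros are real and simple.
\end{theorem}

For positive genus, the closest work is in two preprints~\cite{an,au}, which we
know only through~\cite{zl}. The first reports simple real zeros in every genus
for all $\mu$ with $4\leq d\leq10$. Their titles indicate that they also treat
the large genus limit, and the full cycle in genus four. We know of no earlier
proof of reality in every genus for an infinite family of cycle types.

We shall need two recurrences from~\cite[Section 3]{cdm}, the one-point recurrence
and the cut-and-join recurrence, which we restate in our normalization. Note
that $W_{0,(1)}=1$, that $W_{g,(1)}=0$ for $g\geq1$, and that $W_{g,(2)}=t$ for
$g\geq0$. We put $W_{-1,\mu}=0$.

\begin{theorem}\label{recs}
Let $g\geq0$.

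\noindent
1) For $d\geq3$,
\begin{align*}
d\,W_{g,(d)}={}&(2d-3)(1+t)W_{g,(d-1)}-(d-3)(1-t)^2W_{g,(d-2)}\\
&+d(d-1)^2W_{g-1,(d)}.
\end{align*}

\noindent
2) For $a\geq1$ and a nonempty list $\nu=(\nu_1,\ldots,\nu_\ell)$ of positive
integers,
\begin{align*}
W_{g,(a,\nu)}={}&\sum_{i=1}^{\ell}\nu_iW_{g,(\nu_1,\ldots,\nu_i+a,\ldots,\nu_\ell)}
+(t-1)W_{g,(a-1,\nu)}\\
&+\sum_{\substack{b+c=a\\ b,c\geq1}}\Big(W_{g-1,(b,c,\nu)}
+\sum_{h=0}^{g}\sum_{I}W_{h,(b,\nu_I)}W_{g-h,(c,\nu_{I^c})}\Big).
\end{align*}
Here $I$ runs over the subsets of $\{1,\ldots,\ell\}$, and the term containing
$t-1$ is omitted when $a=1$.
\end{theorem}

\subsection{Outline of paper}
Our main result, Theorem~\ref{main} in Section 2, proves Conjectures~\ref{creal}
and~\ref{climit} for $\mu=(d)$, with both $d$ and $g$ arbitrary.
Theorem~\ref{fixed} extends this to $(d-1,1)$ and $(d-2,1,1)$, and
Theorem~\ref{gen} states the three cases together in terms of a generating
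series. What is new is the reality, interlacing and monotonicity in every genus.
The limits themselves are a simple consequence of a dominant pole.

In Section 3 we specialize to genus zero and one. We then apply the main result
to the distribution of the hive number and to the expansion~(\ref{wg}). The
proofs of the main result and its variants occupy Section 4.

We do not prove Conjectures~\ref{creal} and~\ref{climit} for general $\mu$. Nor do
we prove~\cite[Conjecture 3.14]{cdm}: the interlacing that we obtain is with
respect to the genus.

\section{The main result}
For $d\leq3$, the polynomials that we consider are constant multiples of $1$, $t$
or $t(1+t)$. From now on we fix $d\geq4$, and write
\[
k=d-1,\qquad n=d-2,\qquad m=\lfloor n/2\rfloor .
\]

\begin{theorem}\label{main}
For every $g\geq0$, the polynomial $W_{g,(d)}$ has degree $d-1$, and its zeros
are real and simple. They consist of $0$, of $m$ numbers
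$t_{g,1}>\cdots>t_{g,m}$ in $(-1,0)$ and their reciprocals, and of $-1$ if $d$ is
odd. Moreover,
\[
t_{g,1}>t_{g+1,1}>t_{g,2}>t_{g+1,2}>\cdots>t_{g,m}>t_{g+1,m},
\]
and $t_{g,j}\to-j/(d-1-j)$ as $g\to\infty$.
\end{theorem}

One or two fixed points can be added to the cycle.

\begin{theorem}\label{fixed}
The conclusions of Theorem~\ref{main} also hold for $W_{g,(d-1,1)}$ and for
$W_{g,(d-2,1,1)}$.
\end{theorem}

For the generating series form of these results, define polynomials $P_i(x,y)$
by $P_0=1$, $P_1=x$ and
\begin{equation}\label{Prec}
(i+2)P_i=(2i+1)\,x\,P_{i-1}-(i-1)(1-i^2y)\,P_{i-2},\qquad i\geq2.
\end{equation}
This is a rescaling of the recurrence of Haagerup and Thorbj\o rnsen~\cite{ht}
for the moments of a Wishart matrix, whose connection with hypergeometric
orthogonal polynomials is studied in~\cite{cmos}. For $\eps\in\{0,1\}$, let
\begin{equation}\label{Fdef}
F(x,y)=P_n(x,y)+\frac{\eps}{d}\,x\,(1-k^2y)\,P_{n-1}(x,y),
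\end{equation}
and define polynomials $u_g(x)$ by
\begin{equation}\label{Udef}
U(x,y)=\sum_{g\geq0}u_g(x)y^g
=\frac{F(x,y)}{(1-y)^{\eps}\prod_{c=1}^{k}(1-c^2y)}.
\end{equation}
By~(\ref{Prec}), $u_g$ has degree at most $n$, and $u_g(-x)=(-1)^nu_g(x)$.

\begin{theorem}\label{gen}
For $\eps\in\{0,1\}$ and $g\geq0$, the polynomial $u_g$ has degree $n$, and its
zeros are real and simple. Its positive zeros $x_{g,1}>\cdots>x_{g,m}$ satisfy
\[
1>x_{g,1}>x_{g+1,1}>x_{g,2}>x_{g+1,2}>\cdots>x_{g,m}>x_{g+1,m}>0,
\]
and $x_{g,j}\to1-2j/k$ as $g\to\infty$.
\end{theorem}

The variables are related by $x=(1+t)/(1-t)$. We show in
Proposition~\ref{series} that
\begin{equation}\label{Wu}
W_{g,(d)}(t)=t(1-t)^n\,u_g(x)\qquad(\eps=0),
\end{equation}
and that $\eps=1$ corresponds in the same way to $(d-2,1,1)$.

The table gives the zeros $t_{g,j}$ of $W_{g,(d)}$ for small $d$, to three
decimal places.
\[
\begin{array}{cc|cccc}
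d&j&g=0&g=1&g=2&\text{limit}\\ \hline
4&1&-0.382&-0.451&-0.479&-1/2\\
5&1&-0.209&-0.268&-0.298&-1/3\\
6&1&-0.133&-0.180&-0.208&-1/4\\
6&2&-0.556&-0.599&-0.625&-2/3
\end{array}
\]

\section{Special cases and consequences of the main result}
In this section we take $\eps=0$.

\subsection{Genus zero and genus one}
The Gegenbauer polynomials are defined by
$\sum_{i}C_i^{\lambda}(x)z^i=(1-2xz+z^2)^{-\lambda}$. They satisfy
\begin{equation}\label{geg}
iC_i^{\lambda}=2(i+\lambda-1)xC_{i-1}^{\lambda}-(i+2\lambda-2)C_{i-2}^{\lambda};
\end{equation}
see~\cite[Section 4.7]{sz}.

\begin{proposition}\label{low}
We have $u_0=C_n^{3/2}/\binom{n+2}{2}$ and $u_1=C_n^{5/2}$.
\end{proposition}

\begin{proof}
Write $P_i/\prod_{c=1}^{i+1}(1-c^2y)=A_i+B_iy+\cdots$. Then $A_0=B_0=1$, $A_1=x$
and $B_1=5x$, and~(\ref{Prec}) gives
\begin{align*}
(i+2)A_i-(2i+1)xA_{i-1}+(i-1)A_{i-2}&=0,\\
(i+2)B_i-(2i+1)xB_{i-1}+(i-1)B_{i-2}&=(i+2)(i+1)^2A_i.
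\end{align*}
By~(\ref{geg}), the solution of the first recurrence is
$A_i=C_i^{3/2}/\binom{i+2}{2}$. The right side of the second is then
\[
2(i+1)C_i^{3/2}=2(i+1)\big(C_i^{5/2}-2xC_{i-1}^{5/2}+C_{i-2}^{5/2}\big).
\]
Substituting $B_i=C_i^{5/2}$ reduces the second recurrence to~(\ref{geg}) with
$\lambda=5/2$.
\end{proof}

Thus the first step in Theorem~\ref{gen} is the classical interlacing of the
positive zeros of $C_n^{3/2}$ and $C_n^{5/2}$.

\subsection{The hive number of a random factorization}
Real zeros lead to a central limit theorem by the method of Harper~\cite{ha}.
The monotonicity in Theorem~\ref{main} makes this uniform in the genus.

\begin{corollary}\label{clt}
Let $X$ be the hive number of a uniformly random monotone factorization of genus
$g$ of a $d$-cycle in $\mfS_d$. Then $X$ has mean $d/2$. Its variance $\sigma_g^2$
increases strictly with $g$, and
\[
\sigma_0^2=\frac{d(d-2)}{4(2d-3)},\qquad
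\lim_{g\to\infty}\sigma_g^2=\frac{d(d-2)}{6(d-1)}.
\]
The distribution function of $(X-d/2)/\sigma_g$ differs from the standard normal
one by $O(d^{-1/2})$, uniformly in $g$.
\end{corollary}

\begin{proof}
Let $\xi$ run over the $n$ zeros of $u_g$. By~(\ref{Wu}),
\[
\mathbb{E}\,t^X=t\prod_{\xi}\Big(\frac{1-\xi}{2}+\frac{1+\xi}{2}\,t\Big),
\]
so $X-1$ is a sum of independent Bernoulli variables. The zeros are symmetric
about $0$, which gives the mean. Also $\sigma_g^2=\frac14\sum_\xi(1-\xi^2)$, which
increases with $g$ by Theorem~\ref{gen}. For the zeros of $C_n^{3/2}$ we have
$\sum\xi^2=n(n-1)/(2n+1)$, and this gives $\sigma_0^2$. The limit is
$\sum_{j=1}^{k-1}j(k-j)/k^2=(k^2-1)/(6k)$. Since $\sigma_g^2>(d-2)/8$, the last
assertion follows from the Berry--Esseen theorem.
\end{proof}

\subsection{The Grassmannian expansion}
Putting $t=1-\rho^{-1}$ in~(\ref{Wu}) gives
$\rho^dW_{g,(d)}(1-\rho^{-1})=\rho(\rho-1)\,u_g(2\rho-1)$. Theorem~\ref{gen}
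therefore has the following consequence.

\begin{corollary}
For every $g\geq0$, the coefficient of $N^{-(2g+d-1)}$ in~(\ref{wg}) is a
polynomial in $\rho$ of degree $d$, with $d$ distinct zeros in $[0,1]$. As $g$
increases, these zeros move monotonically to the equally spaced points
$j/(d-1)$, $0\leq j\leq d-1$.
\end{corollary}

\section{Descartes' rule and the proof of the main result}
We begin by summing over the genus. Throughout, $x=(1+t)/(1-t)$. The second
identity below is known (see~\cite[Section 1]{zl}), and the first, at $t=1$, is a
formula of Matsumoto and Novak~\cite{mn}.

\begin{proposition}\label{series}
The following identities hold.

\noindent
1) For $i\geq0$,
\begin{equation}\label{cyc}
\sum_{g\geq0}W_{g,(i+2)}(t)\,y^g
=\frac{t(1-t)^iP_i(x,y)}{\prod_{c=1}^{i+1}(1-c^2y)}.
\end{equation}
In particular, (\ref{Wu}) holds.

\noindent
2) $W_{g,(d-1,1)}=(d-1)W_{g,(d)}$.

\noindent
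3) $W_{g,(d-2,1,1)}=d(d-2)\,t(1-t)^n\,u_g(x)$, where $\eps=1$.
\end{proposition}

\begin{proof}
Let $Y_i$ be the left side of~(\ref{cyc}) divided by $t(1-t)^i$. Then
$Y_0=1/(1-y)$, and Theorem~\ref{recs}.1 gives
\[
(i+2)\big(1-(i+1)^2y\big)Y_i=(2i+1)xY_{i-1}-(i-1)Y_{i-2},\qquad i\geq1,
\]
where the last term is absent for $i=1$. Multiplying by
$\prod_{c=1}^{i}(1-c^2y)$, we see that $Y_i\prod_{c=1}^{i+1}(1-c^2y)$ has the same
initial values and recurrence as $P_i$. This proves 1).

Theorem~\ref{recs}.2 with $a=1$ gives $W_{g,(1,b)}=b\,W_{g,(b+1)}$ for $b\geq1$,
which proves 2). With $a=1$ and $a=2$ it also gives
\begin{align*}
W_{g,(1,1,n)}&=W_{g,(2,n)}+nW_{g,(1,n+1)},\\
W_{g,(2,n)}&=nW_{g,(n+2)}+(t-1)W_{g,(1,n)}+W_{g-1,(1,1,n)}+2W_{g,(1,n)}.
\end{align*}
Combining these, we obtain
\[
W_{g,(1,1,n)}-W_{g-1,(1,1,n)}=n\big(d\,W_{g,(d)}+(1+t)W_{g,(d-1)}\big).
\]
Now multiply by $y^g$, sum over $g$, and use~(\ref{cyc}) to obtain 3).
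\end{proof}

Next we determine the sign of the numerator $F$ at the poles of~(\ref{Udef}).
For $0<x<1$, we write
\[
q=\frac{1-x}{2},\qquad J=\lfloor qk\rfloor .
\]
Since $0<q<1/2$, the integer $\lfloor qc\rfloor$ rises from $0$ to $J$, in steps
of $0$ or $1$, as $c$ runs from $2$ to $k$.

\begin{proposition}\label{poles}
The polynomial $F(x,k^{-2})$ is a positive constant multiple of
$\prod_{j=1}^{k-1}(x-1+2j/k)$. For $0<x<1$, we have $F(x,1/4)>0$ and
\begin{equation}\label{signs}
(-1)^{\lfloor qc\rfloor}F(x,c^{-2})\geq0,\qquad 2\leq c\leq k.
\end{equation}
\end{proposition}

\begin{proof}
Let $X_b=\sum_{a<b}(a\,b)$ be the Jucys--Murphy elements of $\mfS_{c+1}$. In the
product
\[
\prod_{b}\Big(1+t\sum_{i\geq1}z^iX_b^i\Big)=\prod_b\frac{1-(1-t)zX_b}{1-zX_b},
\]
the coefficient of a permutation counts its monotone factorizations, with $z$
marking length and $t$ marking hive number. By Jucys' theorem~\cite{ju}, this
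product is central, and its eigenvalue on an irreducible representation is
obtained by replacing the $X_b$ by the contents of the Young diagram. Only the
hooks have nonzero character on a full cycle. The hook with leg length $l$ has
character $(-1)^l$ there, and degree $\binom{c}{l}$. Every factorization of a full
cycle is transitive, so, as in~\cite{cdm},
\[
\sum_{g\geq0}W_{g,(c+1)}\,z^{2g+c}
=\frac{1}{(c+1)!}\sum_{l=0}^{c}(-1)^l\binom{c}{l}
\prod_{j=-l}^{c-l}\frac{1-(1-t)jz}{1-jz}.
\]
Only the term $l=0$ has a pole at $z=1/c$. Multiply by $1-cz$, put $z=1/c$, and
compare with~(\ref{cyc}). This shows that $t(1-t)^{c-1}P_{c-1}(x,c^{-2})$ is a
positive constant multiple of $\prod_{j=1}^{c}(1-(1-t)j/c)$. Here the factor with
$j=c$ is $t$, and $1/(1-t)=(x+1)/2$. Replacing $j$ by $c-j$ in the other factors
gives
\begin{equation}\label{kac}
P_{c-1}(x,c^{-2})=\gamma_c\prod_{j=1}^{c-1}\Big(x-1+\frac{2j}{c}\Big),
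\qquad\gamma_c>0.
\end{equation}
Since $F(x,k^{-2})=P_{k-1}(x,k^{-2})$, the first assertion follows.

Now let $2\leq c\leq n$, $y=c^{-2}$ and $0<x\leq1$. By~(\ref{Prec}), we have
$P_i=\theta_i(x)P_{i-1}$ for $i\geq c$, where the positive numbers $\theta_i(x)$ are
defined by $(c+2)\theta_c(x)=(2c+1)x$ and
\[
(i+2)\theta_i(x)=(2i+1)x+\frac{(i-1)(i^2/c^2-1)}{\theta_{i-1}(x)},\qquad i>c.
\]
Induction on $i$ gives
\[
\theta_i(1)=\frac{i(i+1+c)}{c(i+2)},\qquad
x\,\theta_i(1)\leq\theta_i(x)\leq\frac{\theta_i(1)}{x},
\]
where each bound for $\theta_i$ follows from the opposite bound for
$\theta_{i-1}$. By~(\ref{Fdef}), $dF$ is the product of $P_{n-1}$ and the number
\begin{align*}
d\,\theta_n(x)-\eps x\Big(\frac{k^2}{c^2}-1\Big)
&\geq x\,\frac{k+c}{c}\Big(n-\frac{k-c}{c}\Big)\\
&=xk\,\frac{k+c}{c}\Big(1-\frac1c\Big)>0 .
\end{align*}
Thus, for every $c$ with $2\leq c\leq k$, the number $F(x,c^{-2})$ is a positive
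multiple of~(\ref{kac}). The factors in~(\ref{kac}) are $2(j/c-q)$. This
gives~(\ref{signs}), with strict inequality for $c=2$.
\end{proof}

For a finite real sequence $v=(v_0,\ldots,v_G)$, call a sequence $s$ of signs
$\pm1$ {\em compatible} with $v$ if $s_iv_i\geq0$ for all $i$. Let $S^-(v)$ and
$S^+(v)$ be the least and the greatest number of sign changes in a compatible
sequence. Thus $S^-(v)$ is the number of sign changes of $v$ with its zeros
deleted. We use two forms of Descartes' rule, for which
see~\cite[Part V, Chapter 1]{ps}. Zeros are counted with multiplicity.

\begin{theorem}\label{descartes}
1) If a nonzero real power series $\sum_g v_gy^g$ converges for $|y|<R$, then its
number of zeros in $(0,R)$ is at most $\sup_GS^-(v_0,\ldots,v_G)$.

\noindent
2) If $0<\lambda_1<\cdots<\lambda_L$, and the real numbers $R_i$ are not all zero,
then the function $\sum_iR_i\lambda_i^s$ of $s$ has at most $S^-(R_1,\ldots,R_L)$
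real zeros.
\end{theorem}

The following facts are standard in the theory of total positivity~\cite{ka}.
We include their short proofs.

\begin{proposition}\label{facts}
1) If $E$ is a nonzero real entire function and $w_0<\cdots<w_G$, then $E$ has at
least $S^+(E(w_0),\ldots,E(w_G))$ zeros in $[w_0,w_G]$.

\noindent
2) Let $a>0$. Multiplying a power series by $1+ay$ or by $1/(1-ay)$ does not
increase $S^+$ of its first $G+1$ coefficients.

\noindent
3) If $v_0v_G\neq0$ and $S^+(v)\leq S^-(v)+1$, then $v_{i-1}v_{i+1}<0$ whenever
$v_i=0$.
\end{proposition}

\begin{proof}
For 1), take a compatible sequence $s$ with the greatest number of sign changes,
and a real polynomial $Q$ with $Q(w_i)=s_i$. For $\eta>0$, the function $E+\eta Q$
has the required number of zeros. Let $\eta\to0$ and apply Hurwitz's theorem.

For 2), each multiplication is a composition of steps that replace one entry
$v_i$ by $v_i+av_{i-1}$. Suppose that $s$ is compatible with the sequence after
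such a step, but not before. Then $s_iv_i<0$, so $s_iv_{i-1}>0$ and
$s_{i-1}=s_i$. Reversing $s_i$ makes $s$ compatible with the sequence before the
step. This gains a sign change on the left, and loses at most one on the right.

For 3), consider a maximal block of zeros in $v$. Unless it is a single zero
between entries of opposite signs, it contributes at least $2$ to
$S^+(v)-S^-(v)$.
\end{proof}

We now locate the zeros of $F$. From~(\ref{Prec}) and~(\ref{Fdef}),
\[
dF=\big(2n+1+\eps(1-k^2y)\big)\,x\,P_{n-1}-(n-1)(1-n^2y)\,P_{n-2}.
\]
Hence, for fixed $y\leq k^{-2}$, each term $Q_i$ of the sequence
\begin{equation}\label{chain}
P_0,\ P_1,\ \ldots,\ P_{n-1},\ F
\end{equation}
with $i\geq2$ satisfies $Q_i=\alpha_ixQ_{i-1}-\beta_iQ_{i-2}$, where
$\alpha_i,\beta_i>0$. As polynomials in $x$, they are therefore an initial segment
of a sequence of orthogonal polynomials. So $F$ has degree $n$ in $x$, positive
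leading coefficient, and $n$ simple real zeros. Moreover, at a point where no
term of~(\ref{chain}) vanishes, the number of sign changes in~(\ref{chain})
equals the number of zeros of $F$ to the right of that point
(see~\cite[Section 3.3]{sz}).

For $y\leq k^{-2}$, let $z_1(y)>\cdots>z_m(y)$ be the positive zeros of $F$ in $x$.
Being simple, they are smooth functions of $y$. We have
\begin{equation}\label{ends}
z_j(k^{-2})=1-2j/k,\qquad z_1(0)<1.
\end{equation}
The first statement is Proposition~\ref{poles}. The second holds because
$P_i(1,0)=1$ for all $i$, and $F(1,0)>0$.

\begin{proposition}\label{zeros}
Fix $0<x<1$. As a polynomial in $y$, $F$ has only real zeros, and at most $J+1$
of them lie in $[k^{-2},\infty)$. Each zero $y_0<k^{-2}$ is simple, and there is an
index $j>J$ such that
\[
z_j(y_0)=x,\qquad z_j'(y_0)<0,\qquad z_j(y)>x\ \text{ for all }y<y_0 .
\]
\end{proposition}

\begin{proof}
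By~(\ref{Prec}) and induction, $P_i$ has degree $\lfloor i/2\rfloor$ in $y$, with
positive leading coefficient. Put $m'=\lfloor(n-1)/2\rfloor$. Since $F(x,1/4)>0$,
the polynomial $F$ is nonzero, and its degree $D$ in $y$ is at most $m'+1$.

For all sufficiently negative $y$, the terms of~(\ref{chain}) have fixed nonzero
signs. Let $h$ be their number of sign changes. Then, for these $y$, the sign of
$F$ is $(-1)^h$, and $z_j(y)>x$ for $j\leq h$. The sign of $P_i$ is
$(-1)^{\lfloor i/2\rfloor}$, so $h\geq m'$. Hence $D\leq h+1$. We now list zeros of
$F$ in three disjoint intervals.

\begin{itemize}
\item[(a)] If $J<j\leq h$, then $j>qk$, so $z_j(k^{-2})<x$ by~(\ref{ends}). Hence
$z_j(y_j)=x$ for some $y_j<k^{-2}$. These zeros $y_j$ of $F$ are distinct, because
the functions $z_j$ never meet.
\item[(b)] By~(\ref{signs}) and Proposition~\ref{facts}.1, there are at least $J$
zeros in $[k^{-2},1/4]$.
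\item[(c)] If $D=h+1$, then the leading coefficient of $F$ in $y$ is negative.
Since $F(x,1/4)>0$, there is then a zero in $(1/4,\infty)$.
\end{itemize}
Items (a) and (b) give at least $h$ zeros, so $D$ is $h$ or $h+1$. In either case
the list accounts for all $D$ zeros, with multiplicity. So all zeros are real,
at most $J+1$ lie in $[k^{-2},\infty)$, and the others are the $y_j$, each of them
simple.

In particular, $y_j$ is the only solution of $z_j(y)=x$, so $z_j(y)>x$ for $y<y_j$.
Finally, $z_j'=-\partial_yF/\partial_xF$ is nonzero at $y_j$, and therefore
negative.
\end{proof}

The next result says that $u_0,u_1,\ldots$ is a Sturm sequence on $(0,1)$. It
follows by bounding the number of sign changes in this sequence from both sides,
with bounds that differ by one.

\begin{proposition}\label{sturm}
Let $0<x<1$.

\noindent
1) If $u_0(x)=0$, then $u_0'(x)u_1(x)>0$.

\noindent
2) If $g\geq1$ and $u_g(x)=0$, then $u_{g-1}(x)u_{g+1}(x)<0$.

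\noindent
3) If $x$ is sufficiently close to $0$ or to $1$, then the numbers $u_g(x)$,
$g\geq0$, are nonzero and all have the same sign. Near $1$ they are positive.
\end{proposition}

\begin{proof}
We have $u_0(x)=F(x,0)$. If this vanishes, then $u_1(x)=\partial_yF(x,0)$, and
Proposition~\ref{zeros} gives $-u_1(x)/u_0'(x)=z_j'(0)<0$ for some $j$. This
proves 1).

Now fix $x$, and let $\kappa$ be the number of zeros of $F$ in $0<y<k^{-2}$. By
Proposition~\ref{zeros},
\[
F=y^{\delta}\,p(y)\prod_i(1+a_iy),
\]
where $\delta\in\{0,1\}$, all $a_i$ are positive, and $p$ has only positive zeros.
The degree $e$ of $p$ satisfies
\[
e\leq\kappa+J+1,\qquad e\leq\lfloor(n+1)/2\rfloor\leq n-1 .
\]
So we have a partial fraction expansion, with no polynomial part,
\[
V(y)=\sum_{g\geq0}v_gy^g=\frac{p(y)}{\prod_{c=2}^{k}(1-c^2y)}
=\sum_{c=2}^{k}\frac{R_c}{1-c^2y},
\]
in which $R_c=p(c^{-2})/\prod_{b\neq c}(1-b^2/c^2)$, the product being over
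$2\leq b\leq k$. Thus $v_g=E(g)$, where $E(s)=\sum_{c=2}^kR_c\,c^{2s}$.

The number $p(c^{-2})$ has the sign of $F(x,c^{-2})$. By~(\ref{signs}), the sequence
$(R_2,\ldots,R_k)$ is therefore compatible with the signs
$(-1)^{k-c+\lfloor qc\rfloor}$. These $n$ signs change exactly $n-1-J$ times. By
Theorem~\ref{descartes}.2, $E$ has at most $n-1-J$ real zeros.

Many of these zeros are negative. Indeed, for large $|y|$ we have
\[
V(y)=-\sum_{j\geq1}E(-j)\,y^{-j}\qquad\text{and}\qquad V(y)=O(|y|^{e-n}),
\]
so $E(-j)=0$ for $1\leq j\leq n-e-1$. Hence the number of zeros of $E$ in
$[0,\infty)$ is at most
\[
(n-1-J)-(n-e-1)=e-J\leq\kappa+1 .
\]
By Proposition~\ref{facts}.1, $S^+(v_0,\ldots,v_G)\leq\kappa+1$ for all $G$. But
\[
U=y^{\delta}(1-y)^{-1-\eps}\,V(y)\prod_i(1+a_iy),
\]
so Proposition~\ref{facts}.2 gives
\begin{equation}\label{upper}
S^+\big(u_\delta(x),\ldots,u_G(x)\big)\leq\kappa+1,\qquad G\geq\delta .
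\end{equation}

On the other hand, the series $U$ converges for $|y|<k^{-2}$, and has $\kappa$
zeros in $(0,k^{-2})$. By Theorem~\ref{descartes}.1,
\begin{equation}\label{lower}
S^-\big(u_\delta(x),\ldots,u_G(x)\big)\geq\kappa
\end{equation}
for all large $G$. Now $u_\delta(x)\neq0$. Also $U$ has a pole at $y=1/4$, so
$u_G(x)\neq0$ for infinitely many $G$. Thus~(\ref{upper}), (\ref{lower}) and
Proposition~\ref{facts}.3 prove 2).

For 3), we first check that $F$ has no zero in $0\leq y\leq k^{-2}$ in the
following two cases. If $x<1-2m/k$, then $J=m$, so by Proposition~\ref{zeros}
there is no zero less than $k^{-2}$. If $x>\max(z_1(0),1-2/k)$, then a zero in
$[0,k^{-2})$ would give $z_j(0)\geq x$ for some $j$, which is impossible. In both
cases $F(x,k^{-2})\neq0$, by~(\ref{ends}). So $\delta=\kappa=0$, and $F(x,k^{-2})$
has the sign of $u_0(x)$.

The zero of the denominator of~(\ref{Udef}) nearest to the origin is $k^{-2}$, and
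it is simple. Hence
\begin{equation}\label{limit}
\lim_{g\to\infty}k^{-2g}u_g(x)
=\frac{F(x,k^{-2})}{(1-k^{-2})^{\eps}\prod_{c=1}^{k-1}(1-c^2/k^2)},
\end{equation}
coefficient by coefficient in $x$. In the two cases above, $u_G(x)$ therefore has
the sign of $u_0(x)$ for all large $G$. The left side of~(\ref{upper}) is then even
and at most $1$, so it is $0$. Finally, $u_0(x)>0$ for $x>z_1(0)$. This proves 3).
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{gen}.}
The polynomial $u_0=F(x,0)$ has degree $n$ and simple real zeros, and its $m$
positive zeros lie in $(0,1)$, by~(\ref{ends}). Fix $g\geq1$. As in the proof of
Sturm's theorem, we follow the number of sign changes in
\[
u_0(x),\ u_1(x),\ \ldots,\ u_g(x)
\]
as $x$ increases from $0$ to $1$. By Proposition~\ref{sturm}.3, none of these
polynomials is identically zero, and the number of sign changes is $0$ at both
the start and the finish.

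By Proposition~\ref{sturm}.2, consecutive terms never vanish together, and
passing a zero of an intermediate term has no effect. By
Proposition~\ref{sturm}.1, the first pair loses a sign change at each of the $m$
zeros of $u_0$. These $m$ losses must be made up by the last pair, which gains at
most one sign change at each zero of $u_g$.

But $u_g$ has degree at most $n$ and the parity of $n$, so it has at most $m$
positive zeros, counted with multiplicity. Therefore it has exactly $m$, say
$x_{g,1}>\cdots>x_{g,m}$, they are simple and lie in $(0,1)$, and the last pair
gains a sign change at each of them. Together with their negatives, and with $0$
if $n$ is odd, these give $n$ distinct zeros. Thus $u_g$ has degree $n$, and all
its zeros are real and simple.

The gain of a sign change at $x_{g,j}$ means that $u_{g-1}u_g'<0$ there. Since
$u_g$ is positive near $1$, the sign of $u_g'(x_{g,j})$ is $(-1)^{j-1}$. So the sign
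of $u_{g-1}(x_{g,j})$ is $(-1)^j$. As $u_{g-1}$ is also positive near $1$, it has a
zero in each of the intervals
\[
(x_{g,1},1),\ (x_{g,2},x_{g,1}),\ \ldots,\ (x_{g,m},x_{g,m-1}).
\]
These are all of its positive zeros, which proves the interlacing. The limits
follow from~(\ref{limit}) and Proposition~\ref{poles}.\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Proof of Theorems~\ref{main} and~\ref{fixed}.}
By Proposition~\ref{series}, each of the three polynomials is a nonzero constant
multiple of $t(1-t)^nu_g(x)$, with $\eps=0$ or $\eps=1$. By Theorem~\ref{gen}, it
is therefore a nonzero constant multiple of
\[
t\prod_{\xi}\big((1-\xi)+(1+\xi)t\big),
\]
where $\xi$ runs over the $n$ distinct zeros of $u_g$, all in $(-1,1)$. Thus the
degree is $d-1$, and the zeros are $0$ and the numbers $(\xi-1)/(\xi+1)$. The map
$\xi\mapsto(\xi-1)/(\xi+1)$ is increasing on $(-1,1)$. It sends $(0,1)$ onto
$(-1,0)$, sends $0$ to $-1$, and sends $\xi$ and $-\xi$ to reciprocal values.
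Finally, it sends $1-2j/k$ to $-j/(d-1-j)$. All the assertions now follow from
Theorem~\ref{gen}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{an}
Anonymous.
\newblock How the zeros of deformed monotone Hurwitz polynomials approach their
limits.
\newblock Preprint, 2026, doi:10.5281/zenodo.24546686; cited from~\cite{zl}.

\bibitem{au}
Aurantium.
\newblock Genus-four single-cycle Hurwitz polynomials and effective large-genus
refinements.
\newblock Preprint, 2026; cited from~\cite{zl}.

\bibitem{cd}
X.~Coulter and N.~Do.
\newblock From Weingarten calculus for real Grassmannians to deformations of
monotone Hurwitz numbers and Jucys--Murphy elements.
\newblock Preprint, 2025, arXiv:2506.04002.

\bibitem{cdm}
X.~Coulter, N.~Do, and E.~Moskovsky.
\newblock Integration on complex Grassmannians, deformed monotone Hurwitz numbers,
and interlacing phenomena.
\newblock {\em Canad. J. Math.}, 2025, doi:10.4153/S0008414X25101168,
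arXiv:2308.04015.

\bibitem{cmos}
F.D. Cunden, F.~Mezzadri, N.~O'Connell, and N.~Simm.
\newblock Moments of random matrices and hypergeometric orthogonal polynomials.
\newblock {\em Comm. Math. Phys.}, 369:1091--1145, 2019.

\bibitem{ggn}
I.P. Goulden, M.~Guay-Paquet, and J.~Novak.
\newblock Monotone Hurwitz numbers and the HCIZ integral.
\newblock {\em Ann. Math. Blaise Pascal}, 21:71--89, 2014.

\bibitem{ht}
U.~Haagerup and S.~Thorbj\o rnsen.
\newblock Random matrices with complex Gaussian entries.
\newblock {\em Expo. Math.}, 21:293--337, 2003.

\bibitem{ha}
L.H. Harper.
\newblock Stirling behavior is asymptotically normal.
\newblock {\em Ann. Math. Statist.}, 38:410--414, 1967.

\bibitem{ju}
A.-A.A. Jucys.
\newblock Symmetric polynomials and the center of the symmetric group ring.
\newblock {\em Rep. Math. Phys.}, 5:107--112, 1974.

\bibitem{ka}
S.~Karlin.
\newblock {\em Total Positivity}, Volume I.
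\newblock Stanford University Press, Stanford, 1968.

\bibitem{mn}
S.~Matsumoto and J.~Novak.
\newblock Jucys--Murphy elements and unitary matrix integrals.
\newblock {\em Int. Math. Res. Not.}, 2013(2):362--397, 2013.

\bibitem{ps}
G.~P\'olya and G.~Szeg\H{o}.
\newblock {\em Problems and Theorems in Analysis II}.
\newblock Springer, Berlin, 1976.

\bibitem{sz}
G.~Szeg\H{o}.
\newblock {\em Orthogonal Polynomials}.
\newblock American Mathematical Society, Providence, 4th edition, 1975.

\bibitem{zl}
B.~Zuo and X.~Luo.
\newblock Simple real zeros of genus-zero deformed monotone Hurwitz polynomials.
\newblock Preprint, 2026, arXiv:2612.31266.

\end{thebibliography}

\end{document}
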